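\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,booktabs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1:}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kb}{\overline{\kk}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Db}{\sD^b}
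\newcommand{\modc}[1]{\mathsf{mod}(#1)}
\newcommand{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Hom bounded triangulated categories are cone finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Broomhead, Pauksztello and Ploog that hom bounded triangulated categories are cone finite, with a bound on the number of cones that is independent of the field. Over uncountable fields, countable categories are cone finite as well. We also remove the modularity hypothesis from their characterisation of discreteness with respect to a t-structure. Their conjecture that discreteness is independent of the heart turns out to be false in general, but true for classically generated categories over infinite perfect fields.
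\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
This article is about finiteness conditions on a Hom-finite, Krull--Schmidt triangulated category $\sD$ over a field $\kk$. Guided by Vossieck's derived-discrete algebras \cite{Vossieck}, Broomhead, Pauksztello and Ploog \cite{BPP} singled out three such conditions. The category $\sD$ is
\begin{itemize}
\item \emph{hom $b$-bounded} if $\dim\Hom(X,Y)\leq b$ for all indecomposable $X$ and $Y$, and \emph{hom bounded} if this holds for some $b$;
\item \emph{cone finite} if for all $A,B\in\sD$, the cones of morphisms $A\to B$ fall into finitely many isomorphism classes;
\item \emph{countable} if its isomorphism classes form a countable set.
\end{itemize}
They prove that hom $1$-bounded implies cone finite, and that cone finite implies countable when there is a classical generator \cite[Theorem~1.2]{BPP}. They conjecture that the first implication holds for every $b$ \cite[Conjecture~1.4]{BPP}. In Corollaries~\ref{cor:conjecture} and~\ref{cor:countable}, we prove this conjecture and the converse of the second implication:

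\begin{theorem*}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A hom bounded triangulated category is cone finite. If it is hom $b$-bounded and $A\oplus B$ is a sum of $s\geq1$ indecomposables, then the morphisms $A\to B$ have at most $(2N)^{6N2^N}$ cones, where $N=bs^2$.
\item Over an uncountable field, a countable triangulated category is cone finite. So for classically generated categories, the two properties are equivalent.
\end{enumerate}
\end{theorem*}

\noindent
No enhancement, Serre functor or t-structure is needed. Part (i) comes from a triangulated form of the first Brauer--Thrall theorem, Theorem~\ref{thm:BT}, which even gives finitely many indecomposable summands among the cones of all morphisms $A^m\to B^n$ together. Part (ii) comes from Theorem~\ref{thm:pencils}: over an infinite field, cone finiteness can be tested on pencils $f+\lambda g$.

Now let $\sH$ be the heart of a bounded t-structure. By \cite[Theorem~2.5]{BPP}, if $\sH$ is `modular', then $\sD$ is discrete with respect to $\sH$ exactly when $\sD$ is cone finite and $\sH$ is abelian discrete; the definitions are recalled in Section~\ref{sec:hearts}. Conjecture~2.7 of \cite{BPP} predicts that discreteness does not depend on the heart and is the same as cone finiteness. We prove in Theorems~\ref{thm:length} and~\ref{thm:independence}:

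\begin{theorem*}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\sD$ is discrete with respect to $\sH$ if and only if $\sD$ is cone finite and $\sH$ is a length category.
\item Let $\kk$ be infinite and perfect. If $\sD$ has a classical generator and is discrete with respect to one bounded heart, then it is discrete with respect to all of them.
\end{enumerate}
\end{theorem*}

\noindent
Part (ii) fails over every finite field, and it fails over every field if the generator is dropped; see Section~\ref{sec:examples}. The table gives the resulting status of \cite[Conjecture~2.7]{BPP}.

\begin{center}
\small
\begin{tabular}{lccc} \toprule
 & $\kk$ finite & \multicolumn{2}{c}{$\kk$ infinite perfect} \\
 & & in general & with generator \\ \midrule
(i), (ii): discrete for one heart $\Rightarrow$ for all & $\times$ & $\times$ & $\checkmark$ \\
(iii): discrete, one finite heart $\Rightarrow$ all finite & $\times$ & $\checkmark$ & $\checkmark$ \\
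(iv): discrete $\Rightarrow$ cone finite & $\checkmark$ & $\checkmark$ & $\checkmark$ \\
(iv): cone finite $\Rightarrow$ discrete & $\times$ & $\times$ & $\checkmark^*$ \\ \bottomrule
\end{tabular}
\end{center}

\noindent
The starred entry assumes that at least one bounded heart is a length category. We do not know whether this assumption is needed, and we do not treat independence of the heart over imperfect fields.

\medskip
We now describe related work.

The closest result on changing the heart is due to Adachi, Mizuno and Yang \cite[\S7]{AMY}. They show that discreteness passes between length hearts with finitely many simples. If $\kk$ is algebraically closed and $\sD$ belongs to an ST-pair, i.e.\ has a suitable partner category with a silting object, they also show that discreteness forces all bounded hearts to be of this kind. Yao and Yang \cite{YY} treat the silting side of that setting, and Fushimi and Xing \cite{FX} classify the derived-discrete graded algebras. There the heart is the module category of a finite-dimensional algebra. Our theorem needs no partner category and allows hearts without projectives, such as tubes.

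Theorems of first Brauer--Thrall type are known for derived module categories \cite{HZ}, functorially finite subcategories \cite{Krebs,DN}, extended hearts \cite{MP} and extriangulated length categories \cite{WW}. Like several of these, ours uses Auslander's argument with the Harada--Sai lemma. What is new is the passage between cones in an arbitrary $\sD$ and a covariantly finite subcategory of a module category.

The triangles used in Section~\ref{sec:pencils} are degenerations in the sense of Riedtmann and Zwara, which were brought to triangulated categories in \cite{JSZ}.

\section{Hom bounded implies cone finite} \label{sec:BT}

\noindent
Throughout, $\sD$ is an essentially small, Hom-finite, Krull--Schmidt $\kk$-linear triangulated category. Objects are always counted up to isomorphism, and $\hom$ denotes the dimension of $\Hom$. For a triangle $A\to B\to Z\to\Sigma A$ and any $X$, we have
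\begin{equation} \label{eq:bound}
\hom(X,Z)\leq\hom(X,B\oplus\Sigma A) \quad\text{and}\quad \hom(Z,X)\leq\hom(B\oplus\Sigma A,X).
\end{equation}
In particular, $Z$ has at most $\hom(Z,Z)\leq\hom(B\oplus\Sigma A,B\oplus\Sigma A)$ indecomposable summands, counted with multiplicity.

\begin{definition}
For $G\in\sD$, put $\Lambda=\End(G)$ and $F=\Hom(G,-)\colon\sD\to\modc{\Lambda}$.
\begin{enumerate}[label=(\arabic*)]
\item $\Cone(G)$ is the set of indecomposable summands of cones of morphisms in $\add G$.
\item $\sM(G)$ is the set of indecomposable summands of the modules $FX$ with $X\in\sD$.
\item $\sD$ has \emph{finite cone type} if $\Cone(G)$ is finite for every $G$.
\end{enumerate}
\end{definition}

Taking $G=A\oplus B$ and using the bound on the number of summands, we see that finite cone type implies cone finite.

\begin{theorem} \label{thm:BT}
For an object $G\in\sD$, the following are equivalent:
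\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Cone(G)$ is finite;
\item $\hom(G,-)$ is bounded on $\Cone(G)$;
\item the modules in $\sM(G)$ have bounded dimension;
\item $\sM(G)$ is finite.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:conjecture}
If $\sD$ is hom $b$-bounded, then it has finite cone type, and so is cone finite. If $A\oplus B$ is a sum of $s\geq1$ indecomposables and $N=bs^2$, then the morphisms $A\to B$ have at most $(2N)^{6N2^N}$ cones.
\end{corollary}

Recall that $F$ induces a bijection $\Hom(P,X)\to\Hom_\Lambda(FP,FX)$ whenever $P\in\add G$.

\begin{lemma} \label{lem:approx}
Let $P\xrightarrow{f}Q\xrightarrow{g}Z\xrightarrow{h}\Sigma P$ be a triangle with $P,Q\in\add G$. Let $K=\coker(Ff)$, and let $\iota\colon K\to FZ$ be induced by $Fg$. Then every homomorphism $\alpha\colon K\to FX$ has the form $F(u)\iota$ for some $u\colon Z\to X$.
\end{lemma}

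\begin{proof}
The composite $FQ\to K\to FX$ equals $Fq$ for some $q\colon Q\to X$. Since $F(qf)=0$, we have $qf=0$, so $q=ug$ for some $u$. As $FQ\to K$ is surjective, $\alpha=F(u)\iota$.
\end{proof}

Put $d=\dim\Lambda$. A module $K$ of dimension $e$ has a presentation $\Lambda^{de}\to\Lambda^e\to K\to0$, which comes from a morphism $G^{de}\to G^e$. Fix one. Write $Z_K$ for its cone and $\iota_K\colon K\to FZ_K$ for the map of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:BT}]
The implication (a)$\Rightarrow$(b) is trivial.

\medskip\noindent
(b)$\Rightarrow$(c).
Let $M\in\sM(G)$. A split monomorphism $M\to FX$ factors through $\iota_M$, so $\iota_M$ is split. By Krull--Schmidt, $M$ is a summand of $FY$ for an indecomposable summand $Y$ of $Z_M$. Now $Y\in\Cone(G)$ and $\dim M\leq\hom(G,Y)$.

\medskip\noindent
(c)$\Rightarrow$(d).
Let $N$ bound the dimensions in $\sM(G)$. For $M\in\sM(G)$, let $M\to E$ be the minimal left almost split map in $\modc{\Lambda}$, and let $\gamma_M\colon M\to FZ_E$ be its composite with $\iota_E$. Call the indecomposable summands of $FZ_E$ the \emph{successors} of $M$. They are finite in number and lie in $\sM(G)$.

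Since $M\to E$ is not a split monomorphism, no component of $\gamma_M$ is an isomorphism. Every non-isomorphism $M\to M'$ with $M'\in\sM(G)$ factors through $E$. It then factors through $\gamma_M$, by Lemma~\ref{lem:approx}, because $M'$ is a summand of some $FX$. (This construction of relative almost split maps goes back to \cite{AS}.)

Fix $M'\in\sM(G)$, and choose a nonzero map $M_0\to M'$ from an indecomposable summand $M_0$ of $\Lambda=FG$. Suppose we have maps
\[ M_0\to M_1\to\cdots\to M_j\xrightarrow{\alpha}M' \]
with nonzero composite, where each $M_{i-1}\to M_i$ is a non-isomorphism to a successor. If $\alpha$ is not an isomorphism, then it factors through $\gamma_{M_j}$. Choosing a summand on which the total composite remains nonzero extends the chain by one step.

By the Harada--Sai lemma \cite[\S VI.1]{ARS}, a composite of $2^N-1$ non-isomorphisms between indecomposable modules of length at most $N$ is zero. Hence $M'$ is reached from a summand of $\Lambda$ by passing to a successor at most $2^N-2$ times. Thus $\sM(G)$ is finite.

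\medskip\noindent
(d)$\Rightarrow$(a).
We use a variant of the ghost lemma. Take a triangle as in Lemma~\ref{lem:approx}, and write $FZ=\bigoplus_iM_i$ with $M_i\in\sM(G)$. Put $Z'=\bigoplus_iZ_{M_i}$ and $\iota'=\bigoplus_i\iota_{M_i}\colon FZ\to FZ'$.

The lemma, applied to the presentation of $FZ$ and to the identity of $FZ$, gives $u\colon Z'\to Z$ with $F(u)\iota'=1$. Applied to $f$ and to $\iota'\iota\colon K\to FZ'$, it gives $v\colon Z\to Z'$ with $F(v)\iota=\iota'\iota$. Therefore $F(uv)\iota=\iota$, and so $uvg=g$. It follows that $1_Z=uv+wh$ for some $w\colon\Sigma P\to Z$. Thus $Z$ is a summand of $Z'\oplus\Sigma P$, and
\begin{equation} \label{eq:cones}
\Cone(G)\subseteq\add\bigl(\{\Sigma G\}\cup\{Z_M\mid M\in\sM(G)\}\bigr).
\end{equation}
This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Condition (b) of the theorem holds for all $G$, so only the estimate remains. Let $G=A\oplus B$. The number $N$ bounds $d$, the dimensions of the modules in $\sM(G)$, and the dimensions of all Hom spaces among $G$ and $\Sigma G$. For a module $K$ of dimension $e$, \eqref{eq:bound} gives
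\[ \dim FZ_K\leq 2N^2e \quad\text{and}\quad \hom(Z_K,Z_K)\leq4N^3e^2 . \]

Let $M\in\sM(G)$. In a minimal projective presentation $P_1\to P_0$ of the dual of $M$, the module $P_1$ has at most $d\dim M$ indecomposable summands. Hence $\dim\tau^{-1}M\leq d^2\dim M$. The target $E$ of the minimal left almost split map is a quotient of $M$ or an extension of $\tau^{-1}M$ by $M$, so $\dim E\leq2N^3$. With $c=4N^5$, it follows that $M$ has at most $c$ successors and that $Z_M$ has at most $c$ indecomposable summands.

The proof of (c)$\Rightarrow$(d) now gives $|\sM(G)|\leq Nc^{2^N-1}$, and \eqref{eq:cones} gives
\[ 1+|\Cone(G)|\leq1+N+Nc^{2^N}\leq(2N)^{6\cdot2^N}. \]
Finally, a cone of $A\to B$ is a sum of at most $N$ objects of $\Cone(G)$.
\end{proof}

\begin{remark} \label{rem:BT}
\begin{enumerate}[label=(\arabic*)]
\item For finite cone type it suffices that each single function $\hom(G,-)$ is bounded on indecomposables. This covers the derived category of a homogeneous tube, which is not hom bounded.
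\item If $\sD$ has finite cone type, then for all $G$ and $n$, the objects of the $n$-fold extension $\add G*\cdots*\add G$ have only finitely many indecomposable summands. Indeed, if the $(n-1)$-fold extension lies in $\add G'$, then these summands lie in $\Cone(G'\oplus\Sigma^{-1}G)$.
\item Over a finite field, cone finiteness is automatic, but a bound independent of the size of the field is not.
\end{enumerate}
\end{remark}

\section{Pencils and countability} \label{sec:pencils}

\noindent
In this section $\kk$ is infinite. A \emph{pencil} is an expression $\phi(t)=f+tg$ with $f,g\colon A\to B$. We say that it has a \emph{recurrent cone} if some object is the cone of $\phi(\lambda)$ for infinitely many $\lambda\in\kk$.

\begin{theorem} \label{thm:pencils}
$\sD$ is cone finite if and only if every pencil in $\sD$ has a recurrent cone.
\end{theorem}

A pencil without a recurrent cone has $|\kk|$ different cones. Together with \cite[Theorem~1.2(ii)]{BPP}, this gives:

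\begin{corollary} \label{cor:countable}
If $\sD$ is not cone finite, then there are $A,B\in\sD$ such that the morphisms $A\to B$ have $|\kk|$ different cones. In particular, over an uncountable field, countable implies cone finite, and the two are equivalent if $\sD$ has a classical generator.
\end{corollary}

Without an enhancement there is no evident algebraic family of cones, so we work only with dimensions of Hom spaces. If $Z$ is the cone of $f\colon A\to B$, the long exact sequences give
\begin{align}
\hom(X,Z)&=\hom(X,B\oplus\Sigma A)-\rk\Hom(X,f)-\rk\Hom(X,\Sigma f), \label{eq:cov}\\
\hom(Z,X)&=\hom(B\oplus\Sigma A,X)-\rk\Hom(f,X)-\rk\Hom(\Sigma f,X). \label{eq:contra}
\end{align}
So if $X$ is fixed and $f$ depends polynomially on parameters, both numbers are constant on a nonempty Zariski open set of parameters.

\begin{lemma} \label{lem:split}
Let $Y\to Y'\to Z\to\Sigma Y$ be a triangle, and let $Y\in\add T$. Each of the equations
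\[ \hom(Z,Y')=\hom(Z,Y)+\hom(Z,Z), \qquad \hom(Y',T)=\hom(Y,T)+\hom(Z,T) \]
holds if and only if the triangle splits.
\end{lemma}

\begin{proof}
By exactness, the first equation forces $\Hom(Z,Y')\to\Hom(Z,Z)$ to be surjective. The second forces $\Hom(Y',T)\to\Hom(Y,T)$, and hence $\Hom(Y',Y)\to\Hom(Y,Y)$, to be surjective. The converse is clear.
\end{proof}

Let $\kk[t]_{<n}$ be the space of polynomials of degree less than $n$. Multiplication by a pencil $\phi(t)$ defines a morphism
\[ \phi_n\colon A^n=A\otimes\kk[t]_{<n}\longrightarrow B\otimes\kk[t]_{<n+1}=B^{n+1}. \]
Write $Y_n$ for the cone of $\phi_n$ and $Z_\lambda$ for the cone of $\phi(\lambda)$. Multiplication by $t-\lambda$ embeds $\kk[t]_{<n}$ in $\kk[t]_{<n+1}$, with cokernel given by evaluation at $\lambda$. Hence $\phi_{n+1}$ is isomorphic to a triangular matrix with diagonal entries $\phi_n$ and $\phi(\lambda)$. The $3\times3$ lemma \cite[1.1.11]{BBD} yields a triangle
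\begin{equation} \label{eq:degeneration}
Y_n\to Y_{n+1}\to Z_\lambda\to\Sigma Y_n .
\end{equation}

\begin{lemma} \label{lem:pencil}
Let $n=\hom(B\oplus\Sigma A,A\oplus\Sigma A)$. If $\phi$ has a recurrent cone, then \eqref{eq:degeneration} splits for all but finitely many $\lambda$.
\end{lemma}

\begin{proof}
First consider a pencil $\psi$ of linear maps $U\to V$, of generic rank $\rho$. By Kronecker's normal form \cite[Ch.~XII]{Gantmacher}, $\dim\ker\psi_m=\sum_i\max(0,m-\epsilon_i)$, where the sum runs over $\dim U-\rho$ minimal indices $\epsilon_i<\dim U$. Hence $\rk\psi_{m+1}-\rk\psi_m=\rho$ for $m\geq\dim U$.

Let $Z$ be a recurrent cone. Choose $\mu$ such that $Z_\mu\cong Z$ and such that the pencils $\Hom(Z,\phi)$ and $\Hom(Z,\Sigma\phi)$ attain their generic ranks $\rho$ and $\rho'$ at $\mu$. By \eqref{eq:bound}, their domains have dimension at most $n$. So \eqref{eq:cov} gives
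\[ \hom(Z,Y_{n+1})-\hom(Z,Y_n)=\hom(Z,B\oplus\Sigma A)-\rho-\rho'=\hom(Z,Z_\mu). \]
By Lemma~\ref{lem:split}, the triangle for $\mu$ splits, and $Y_{n+1}\cong Y_n\oplus Z$.

By \eqref{eq:contra}, $\hom(Z_\lambda,Y_n)$ is constant outside a finite set of $\lambda$. Since $Z$ is recurrent, the constant is $\hom(Z,Y_n)$. For these $\lambda$, the second equation of Lemma~\ref{lem:split} holds with $T=Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
One implication is trivial. Suppose that every pencil has a recurrent cone. A \emph{family} over a reduced affine $\kk$-scheme $W$ of finite type is an element $\phi\in\Hom(A,B)\otimes\kk[W]$, for some $A$ and $B$. We claim that for every family, the morphisms $\phi(w)$ with $w\in W(\kk)$ have finitely many cones. The theorem is the case $W=\Hom(A,B)$.

We use induction on $r=\dim W$, the case $r=0$ being clear. By the induction hypothesis, for irreducible $W$ it suffices to prove finiteness on a nonempty open subset.

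\Step{1} \emph{$W=\IA^r$, with coordinates $(u,t)\in\IA^{r-1}\times\IA^1$.}

Write $\phi=\sum_{i=0}^mf_i(u)t^i$ with $m\geq1$. The family $A^m\to B\oplus A^{m-1}$ given by
\[ (a_0,\dots,a_{m-1})\mapsto\Bigl(\sum_{i<m}f_ia_i+tf_ma_{m-1},\ a_1-ta_0,\ \dots,\ a_{m-1}-ta_{m-2}\Bigr) \]
is isomorphic at each point to $\phi\oplus1_{A^{m-1}}$. So we may assume $\phi=f(u)+tg(u)$.

Take $n$ as in Lemma~\ref{lem:pencil}; it does not depend on $u$. Now $\phi_n$ and $\phi_{n+1}$ are families over $\IA^{r-1}$. By induction, their cones $Y_n(u)$ and $Y_{n+1}(u)$ all lie in $\add T$ for a single object $T$. By Lemma~\ref{lem:split}, the triangle \eqref{eq:degeneration} at $(u,\lambda)$ splits if and only if
\[ \hom(Y_{n+1}(u),T)=\hom(Y_n(u),T)+\hom(Z_{u,\lambda},T). \]
By Lemma~\ref{lem:pencil}, for each $u$ this holds for all but finitely many $\lambda$. Thus it holds on a Zariski dense subset of $\kk^r$. By \eqref{eq:contra}, all three terms are constant on some nonempty open set, so the equation holds throughout that set. There $Z_{u,\lambda}$ is a summand of $Y_{n+1}(u)$, which leaves finitely many possibilities.

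\Step{2} \emph{$W$ is arbitrary of dimension $r$.}

Passing to the irreducible components of the closure of $W(\kk)$, we may assume that $W$ is irreducible and $W(\kk)$ is dense. Then $W$ is geometrically reduced, so its function field has a separating transcendence basis. Hence $W$ has a nonempty affine open subset $W'$ with
\[ \kk[W']\cong S[y]/(p), \qquad S=\kk[t_1,\dots,t_r][h^{-1}], \]
where $h$ is a nonzero polynomial and $p$ is monic, of degree $e$ say, with invertible discriminant.

Multiplication by $\phi$ on the free $S$-module $\kk[W']$ is an element of $\Hom(A^e,B^e)\otimes S$. Multiplying it by a power of $h$ gives a family $\psi$ over $\IA^r$. Let $w\in W'(\kk)$ lie over $x\in\kk^r$. As $p(x,y)$ is separable, $w$ defines a direct factor $\kk$ of the algebra $\kk[y]/(p(x,y))$. So a nonzero multiple of $\phi(w)$ is a direct summand of $\psi(x)$. The cone of $\phi(w)$ is therefore a summand of one of the finitely many cones that Step~1 provides for $\psi$.
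\end{proof}

\section{Discreteness and length hearts} \label{sec:hearts}

\noindent
The field is again arbitrary. A \emph{bounded heart} is the heart $\sH$ of a bounded t-structure on $\sD$, and $H^i\colon\sD\to\sH$ are its cohomology functors. We use the following terms from \cite[\S2]{BPP}.
\begin{itemize}
\item $\sD$ is \emph{discrete with respect to $\sH$} if for each function $v\colon\IZ\to K_0(\sH)$, only finitely many $X\in\sD$ satisfy $[H^i(X)]=v(i)$ for all $i$.
\item $\sH$ is \emph{abelian discrete} if each class in $K_0(\sH)$ contains only finitely many objects.
\item $\sH$ is \emph{modular} if the subobjects of each object represent finitely many classes.
\item $\sH$ is \emph{finite} if it has finitely many indecomposable objects.
\end{itemize}
As in \cite{BPP}, the first two definitions count all objects. Some authors count only indecomposables, which is equivalent when $\sH$ is a length category.

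\begin{lemma} \label{lem:length}
An abelian discrete heart is a length category and is modular.
\end{lemma}

\begin{proof}
Let $X\in\sH$, and let $X_1,\dots,X_n$ be the nonzero factors of a finite filtration of $X$. Then $X_1\oplus\cdots\oplus X_n$ is one of the finitely many objects of class $[X]$. By Krull--Schmidt, $n$ is bounded in terms of $X$, and there are finitely many possibilities for $X_1$.
\end{proof}

\begin{theorem} \label{thm:length}
For a bounded heart $\sH$ in $\sD$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\sD$ is discrete with respect to $\sH$;
\item $\sD$ is cone finite and $\sH$ is abelian discrete;
\item $\sD$ is cone finite and $\sH$ is a length category.
\end{enumerate}
\end{theorem}

\begin{proof}
Given the lemma, the arguments are essentially those of \cite[Theorem~2.5]{BPP}.

Assume (a). Taking $v$ concentrated in degree $0$ shows that $\sH$ is abelian discrete, hence a length category. If $Z$ is a cone of $A\to B$, then the composition factors of $H^i(Z)$, with multiplicities, are among those of $H^i(B)\oplus H^{i+1}(A)$. So finitely many functions $v$ arise from these cones, and (b) follows.

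The implication (b)$\Rightarrow$(c) is Lemma~\ref{lem:length}.

Assume (c). The simple objects form a basis of $K_0(\sH)$, so $v$ prescribes the composition factors of each $H^i(X)$. Thus $X$ is an iterated extension, in some order, of a prescribed finite list of shifted simple objects. By cone finiteness and induction on the length of the list, there are finitely many such $X$.
\end{proof}

\section{Independence of the heart} \label{sec:independence}

\noindent
By Theorem~\ref{thm:length}, discreteness is independent of the heart precisely when the length property is. Call a bounded heart \emph{algebraic} if it is a length category with finitely many simple objects. A length heart is algebraic if and only if $\sD$ has a classical generator, since the objects whose cohomology involves a given set of simples form a thick subcategory.

\begin{theorem} \label{thm:independence}
Let $\kk$ be perfect, and let $\sD$ have an algebraic heart. Assume that
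\begin{enumerate}
\item[$(\alpha)$] $\kk$ is infinite and $\sD$ is cone finite, or
\item[$(\beta)$] $\sD$ has finite cone type, for example $\sD$ is hom bounded.
\end{enumerate}
Then every bounded heart is algebraic, and $\sD$ is discrete with respect to each of them. If one bounded heart is finite, then all are.
\end{theorem}

With Theorem~\ref{thm:length}, this gives the remaining positive entries of the table in the introduction. For row (iii), note that a finite length heart is algebraic, so no generator has to be assumed.

Let $\sH$ be an algebraic heart, and let $\sH_m$ consist of its objects of Loewy length at most $m$. The spaces $\Ext^1_\sH(X,Y)=\Hom(X,\Sigma Y)$ are finite-dimensional. By \cite{Gabriel}, there are finite-dimensional algebras $\Gamma_m$ with $\Gamma_m=\Gamma_{m+1}/\rad^m\Gamma_{m+1}$, and compatible equivalences $\sH_m\simeq\modc{\Gamma_m}$. We call such a sequence of algebras a \emph{tower}.

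Let $\kb$ be an algebraic closure of $\kk$. As $\kk$ is perfect, the algebras $\Gamma_m\otimes\kb$ again form a tower. The exact functor $X\mapsto\overline X=X\otimes\kb$ preserves Loewy lengths, and $\Hom(\overline X,\overline Y)=\Hom(X,Y)\otimes\kb$.

\begin{lemma} \label{lem:repfinite}
Under the hypotheses of Theorem~\ref{thm:independence}, all $\Gamma_m$ and all $\Gamma_m\otimes\kb$ are representation-finite.
\end{lemma}

\begin{proof}
Put $R=\Gamma_m$ and $\overline R=R\otimes\kb$. Over a perfect field, $R$ is representation-finite if and only if $\overline R$ is \cite{JL}. In case $(\beta)$, apply Remark~\ref{rem:BT}(2) to the sum of the simple objects of $\sH$.

In case $(\alpha)$, Theorem~\ref{thm:length} shows that $R$ has finitely many modules of each dimension. Suppose $\overline R$ is representation-infinite. By the second Brauer--Thrall theorem over algebraically closed fields \cite{Bautista,Bongartz}, it has infinitely many modules of some dimension. In the corresponding module variety, choose a closed subset $W$ which is minimal among those meeting infinitely many orbits. Then $W$ is irreducible. As orbits are locally closed, minimality also shows that no orbit meets $W$ in a dense subset.

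Now $W$ is defined over a finite extension $L$ of $\kk$, and it has a Noether normalisation $W\to\IA^r$ over $L$. The points lying over $L^r$ are dense in $W$ and have bounded degree over $\kk$. So they represent infinitely many $\overline R$-modules, each defined over a field of bounded degree over $\kk$. Restricting scalars from these fields gives $R$-modules of bounded dimension. By separability, each of our $\overline R$-modules is a summand of the base change of one of these. As there are only finitely many such $R$-modules, this is a contradiction.
\end{proof}

The next result lets us handle hearts of unbounded Loewy length. It uses two classical facts over an algebraically closed field.
\begin{itemize}
\item If $R$ is representation-finite and $e,e'$ are primitive idempotents, then $eRe$ is a quotient of $\kk[x]$, and $eRe'$ is cyclic as a left $eRe$-module or as a right $e'Re'$-module \cite{Jans,Kupisch}.
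\item There are infinitely many indecomposable pairs $N\subseteq M$ of finite-dimensional $\kk[x]/(x^6)$-modules. This goes back to Birkhoff; see \cite{RS}.
\end{itemize}

\begin{proposition} \label{prop:centre}
Let $(\Gamma_m)$ be a tower of representation-finite algebras over an algebraically closed field $\kk$, and let $\Gamma=\varprojlim\Gamma_m$. There are a central element $z\in\Gamma$ and an integer $c$ such that, among the modules over the algebras $\Gamma_m$, every simple module is killed by $z$, and every module killed by $z$ has Loewy length at most $c$.
\end{proposition}

\begin{proof}
The statement is Morita invariant, so we assume that the $\Gamma_m$ are basic. Let $J_m$ be the kernel of $\Gamma\to\Gamma_m$. Choose a complete set of orthogonal primitive idempotents $e_i\in\Gamma$, and put $\Gamma_{ij}=e_i\Gamma e_j$ and $R_i=\Gamma_{ii}$.

The first fact above passes to the limit, since generators of nonzero cyclic modules over local rings lift to generators along the tower. Thus each $R_i$ is a quotient of $\kk[[x]]$, and each $\Gamma_{ij}$ is cyclic over $R_i$ or over $R_j$. Write $i\sim j$ if $\Gamma_{ij}$ is infinite-dimensional.

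\Step{1} \emph{Let $i\sim j$. Then $R_i$ and $R_j$ are power series rings, $\Gamma_{ij}$ is free of rank one over each, and there is an isomorphism $\theta_{ij}\colon R_j\to R_i$ with $as=\theta_{ij}(s)a$ for $a\in\Gamma_{ij}$ and $s\in R_j$. Moreover, $j\sim i$, and $\Gamma_{ij}\Gamma_{ji}$ and $\Gamma_{ji}\Gamma_{ij}$ are nonzero.}

This is clear for $i=j$, so let $i\neq j$. Put $U=\Gamma_{ij}$ and $V=\Gamma_{ji}$. Passing to the opposite algebra if necessary, we may assume $U=R_iu$. Then $R_i=\kk[[x]]$ and $U$ is free over it. The rule $us=\theta(s)u$ defines an algebra homomorphism $\theta\colon R_j\to R_i$.

Suppose $UV=0$, so that $\theta(VU)=0$. Let $e=e_i+e_j$. A pair $N\subseteq M$ of $R_i/(x^6)$-modules gives a left $e\Gamma e$-module $M\oplus N$: here $R_i$ acts on $M$, the ring $R_j$ acts on $N$ through $\theta$, the element $u$ acts as the inclusion $N\to M$, and $V$ acts as zero. This construction is fully faithful.

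For large $m$ we have $e_iJ_me_i\subseteq x^6R_i$ and $e_iJ_me_j\subseteq x^6U$, because the codimensions of these submodules tend to infinity. The second inclusion gives $\theta(e_jJ_me_j)\subseteq x^6R_i$. So all these modules are modules over one algebra $e\Gamma_me$. By the second fact above, $e\Gamma_me$ is representation-infinite, and hence so is $\Gamma_m$. This is a contradiction.

Therefore $t=uv\neq0$ for some $v\in V$. Since $uV\supseteq tR_i$, the space $V$ is infinite-dimensional. For $r\in R_i$ we have $\theta(vru)=tr$. In particular $vu\neq0$, and $\theta(R_j)\supseteq tR_i$ has finite codimension in $R_i$. It follows that $R_j$ is a power series ring and $\theta$ is injective. Moreover, $R_i$ is integral over $\theta(R_j)$ and has the same field of fractions. As $R_j$ is integrally closed, $\theta$ is an isomorphism.

\Step{2} \emph{If $i\sim j$ and $j\sim l$, then $i\sim l$ and $\theta_{il}=\theta_{ij}\theta_{jl}$.}

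Let $a$ and $b$ generate $\Gamma_{ij}$ and $\Gamma_{jl}$. By Step~1, $a'a\neq0$ for some $a'\in\Gamma_{ji}$. The map $r\mapsto a'arb$ is injective on $R_j$, so $ab\neq0$ and $i\sim l$. Now compare the two expressions $\theta_{il}(s)ab=abs=\theta_{ij}\theta_{jl}(s)ab$ in the free $R_i$-module $\Gamma_{il}$.

\Step{3} \emph{The element $z$.}

Let $I=\{i\mid i\sim i\}$. By Steps~1 and~2, we can choose generators $x_i$ of the maximal ideals of the $R_i$, for $i\in I$, such that $\theta_{ij}(x_j)=x_i$ whenever $i\sim j$. Let $n\geq1$ bound the dimensions of the finite-dimensional $\Gamma_{ij}$, and put $z=\sum_{i\in I}x_i^n\in J_1$.

If $i\sim j$, then $z$ commutes with $\Gamma_{ij}$. Otherwise $z$ kills $\Gamma_{ij}$ from both sides, because $J_1$ acts nilpotently on it. So $z$ is central. For large $c$, the space $e_iJ_ce_j$ is contained in $x_i^n\Gamma_{ij}$ if $i\sim j$, and is zero otherwise. Hence $J_c\subseteq z\Gamma$, and a module killed by $z$ is a $\Gamma_c$-module.
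\end{proof}

Recall from \cite{HRS} that a torsion pair $(\sT,\sF)$ in a bounded heart $\sH$ has a \emph{tilt} $\sH'=\Sigma\sF*\sT$. This is a bounded heart, and $(\Sigma\sF,\sT)$ is a torsion pair in it. See \cite{BPPW} for a general study of when all tilts of a length heart are length.

\begin{proposition} \label{prop:tilt}
Under the hypotheses of Theorem~\ref{thm:independence}, every tilt $\sH'$ of an algebraic heart $\sH$ is algebraic. If $\sH$ is finite, then so is $\sH'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:repfinite}, Proposition~\ref{prop:centre} applies to the tower $(\Gamma_m\otimes\kb)$. Take $z$ and $c$ from it. If $X\in\sH_a$, then $z^a\overline X=0$. Conversely, $z^a\overline X=0$ implies $X\in\sH_{ca}$.

Let $F_0\in\sF\cap\sH_a$. A quotient of $\Sigma F_0$ in $\sH'$ has the form $\Sigma F_1$ with $F_1\in\sF$. The cone of the corresponding map $\alpha\colon F_0\to F_1$ lies in $\sH'$, so $\coker\alpha\in\sT$. The endomorphism $z^a$ of $\overline{F_1}$ vanishes on the image of $\overline\alpha$, so it factors through $\coker\overline\alpha$. Since $\Hom(\coker\alpha,F_1)=0$, it is zero. Thus $F_1\in\sH_{ca}$, and this category has finitely many indecomposables.

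For an indecomposable $F'\in\sF$, the map $\Hom(F_1,F')\to\Hom(F_0,F')$ is injective. This bounds the multiplicity of $F'$ in $F_1$. Hence $\Sigma F_0$ has finitely many quotients in $\sH'$, up to isomorphism. In a Hom-finite abelian category, an epic endomorphism is invertible. So a chain of proper epimorphisms cannot repeat an isomorphism class, and $\Sigma F_0$ has finite length in $\sH'$.

Dually, a subobject in $\sH'$ of $T_0\in\sT\cap\sH_a$ is a map $\beta\colon T_1\to T_0$ with $T_1\in\sT$ and $\ker\beta\in\sF$. The endomorphism $z^a$ of $\overline{T_1}$ factors through $\ker\overline\beta$, so it vanishes. Also $\Hom(T',T_1)\to\Hom(T',T_0)$ is injective for $T'\in\sT$. As before, $T_0$ has finite length in $\sH'$.

Therefore $\sH'=\Sigma\sF*\sT$ is a length category. It has finitely many simples because $K_0(\sH')\cong K_0(\sD)\cong K_0(\sH)$.

If $\sH$ is finite, then the objects of $\Sigma\sF$ and $\sT$ have bounded Loewy length in $\sH'$. So $\sH'=\sH'_m$ for some $m$, and this is finite by Lemma~\ref{lem:repfinite} applied to $\sH'$.
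\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Let $\sH$ be an algebraic heart and $\sH'$ any bounded heart, with aisles $\sX=\sD^{\leq0}$ and $\sX'$. The finitely many simples of $\sH$ have bounded cohomology with respect to $\sH'$. So after shifting $\sH'$, we have
\[ \Sigma^n\sX\subseteq\sX'\subseteq\sX \quad\text{for some } n\geq0 . \]
We show by a standard induction on $n$ that $\sH'$ is obtained from $\sH$ by at most $n$ tilts. For $n=0$ the hearts agree.

For $n\geq1$, put $\sT=\{X\in\sH\mid\Sigma^{n-1}X\in\sX'\}$. This class is closed under extensions, and it is closed under quotients because $\Sigma^n\sH\subseteq\sX'$. As $\sH$ is a length category, $\sT$ is a torsion class. The corresponding tilt $\sH_{(1)}$ has aisle
\[ \sX_1=\Sigma\sX*\sT=\{X\in\sX\mid H^0(X)\in\sT\}, \]
and clearly $\Sigma^{n-1}\sX_1\subseteq\sX'$. For $X\in\sX'$, the truncation triangle gives
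\[ \Sigma^{n-1}H^0(X)\in\Sigma^{n-1}X*\Sigma^n\tau^{\leq-1}X\subseteq\sX' , \]
so $\sX'\subseteq\sX_1$. By Proposition~\ref{prop:tilt}, $\sH_{(1)}$ is algebraic, and the induction hypothesis applies to it.

Thus $\sH'$ is algebraic, and $\sD$ is discrete with respect to $\sH'$ by Theorem~\ref{thm:length}. If some bounded heart is finite, we may take it as $\sH$. Proposition~\ref{prop:tilt} then shows that $\sH'$ is finite.
\end{proof}

\section{Examples} \label{sec:examples}

\noindent
Two familiar derived equivalences account for all the negative entries of the table. In both examples, discreteness is decided by Theorem~\ref{thm:length}.

\begin{example}[Finite fields]
Let $\kk$ be finite, and let $\sD=\Db(\kk\tilde A_1)\simeq\Db(\mathsf{coh}\,\IP^1)$, where $\tilde A_1$ is the Kronecker quiver. This category has a classical generator. It is cone finite because its Hom sets are finite.

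Let $S$ be the simple projective module and $S'$ the simple injective one. Tilting at the torsion pair $(\add S,\add S')$ gives the semisimple heart $\add(S\oplus\Sigma S')$. This heart is finite, and $\sD$ is discrete with respect to it. However, the heart $\modc{\kk\tilde A_1}$ is not finite. The heart $\mathsf{coh}\,\IP^1$ is not abelian discrete, since the sheaves $\mathcal O(n)\oplus\mathcal O(-n)$ all have the same class.

So all four parts of \cite[Conjecture~2.7]{BPP} fail for $\sD$. This also corrects the entry `discrete hearts' for this category in \cite[\S5]{BPP}.
\end{example}

\begin{example}[No classical generator]
Let $\kk$ be any field, and let $\sD$ be the bounded derived category of the category $\mathsf{gr}\,\kk[x]$ of finitely generated graded $\kk[x]$-modules. This abelian category is hereditary. Its indecomposables are cyclic, with graded pieces of dimension at most one. Hence $\sD$ is hom $1$-bounded, and so cone finite.

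Koszul duality \cite[Theorem~2.12.6]{BGS} gives $\sD\simeq\Db(\mathsf{gr}\,\kk[\epsilon]/(\epsilon^2))$. The heart $\mathsf{gr}\,\kk[\epsilon]/(\epsilon^2)$ is a length category, so $\sD$ is discrete with respect to it. The heart $\mathsf{gr}\,\kk[x]$ is not artinian, so it is not abelian discrete. Thus parts (i), (ii) and (iv) of the conjecture fail over every field, even for hom $1$-bounded categories.
\end{example}

Two questions remain open.

\begin{question}
Over an infinite field, does every cone finite category have finite cone type?
\end{question}

For stable module categories of self-injective algebras, this is the second Brauer--Thrall conjecture for those algebras.

\begin{question}
Over an infinite field, is every bounded heart in a cone finite, classically generated category a length category?
\end{question}

For perfect fields, Theorem~\ref{thm:independence} gives a positive answer as soon as one bounded heart is a length category.

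\end{document}
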